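\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Ev}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{\bf Densest Subgraphs and the Planted Clique.\\ The Landscape and Sharp Thresholds for the Overlap Gap Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an Erd\H{o}s--R\'enyi graph $\G(n,1/2)$ with a planted $k$-clique, and study the largest number of edges in a $K$-node subgraph sharing exactly $z$ nodes with the clique. Gamarnik and Zadik conjectured a phase diagram for this function of $z$, with three phases meeting at the algorithmic threshold $k\approx\sqrt n$.

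We establish this phase diagram, with sharp constants, for all $(\log n)^5\le k\le K=o(n)$. Let $s=\sqrt{K\log(n/K)}$. The model has the Overlap Gap Property when $s/2<k<n/(2es)$. At any fixed multiplicative resolution in $z$, the function is decreasing below this window and increasing above it. For $K=k$ the overlap gap disappears at $k=(3n^2/(4e^2\log n))^{1/3}$.

Earlier proofs estimate the optimal value itself, and for large $K$ their errors exceed the depth of the gap. Our proof needs only a rough estimate of this value. It is based on a switching argument, which counts the clusters of nearly optimal subgraphs relative to the unknown optimum.
\end{abstract}

\tableofcontents

\section{Introduction.}

We consider the landscape of dense subgraphs in the Planted Clique model \cite{J}. A clique is placed on a random set $P$ of $k$ nodes of $\G(n,1/2)$, and the goal is to find it. Exhaustive search succeeds once $k\ge(2+\epsilon)\log_2n$, whereas polynomial time algorithms are known only for $k=\Omega(\sqrt n)$ \cite{AKS,DM}. Gamarnik and Zadik \cite{GZ} proposed a geometric explanation. Fix $K\ge k$, and let $\Psi_K(z)$ be the largest number of edges spanned by $K$ nodes of which exactly $z$ lie in $P$. The model has the Overlap Gap Property (OGP) when this function has a deep valley. Such a valley obstructs local search.

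From a first moment upper bound on $\Psi_K(z)$ they conjectured the following picture, which we state up to logarithmic factors. When $k\ll\sqrt n$, the OGP holds for $K\ll k^2$, and for larger $K$ the function decreases, so that dense subgraphs point away from the clique. When $k\gg\sqrt n$, the OGP holds for $K\ll n^2/k^2$, and for larger $K$ the function increases. Thus a sufficiently overparametrized landscape leads to the clique precisely when $k\gg\sqrt n$.

The OGP was proved in \cite{GZ} for $K=n^\alpha$ with $\alpha<0.0917$. El Cheairi and Gamarnik \cite{EG} treated the diagonal $K=k=n^\alpha$. They obtained the OGP for $\alpha<1/2$, and conditionally for $\alpha<2/3$, and conjectured its absence for larger $\alpha$. Gaussian analogues were studied in \cite{BWZ}, and in \cite{GJS} for sets of linear size. For related results on Markov chains see \cite{CMZ,CSZ,GJX}.

The transition at $\sqrt n$ takes place where $K=n^{1-o(1)}$, and the second moment estimates of these papers are too weak there. They determine the unplanted optimum with an error of order $K^{5/2}\sqrt{\log n}/n$ \cite{EG,BWZ}. The conjectured valley has depth $O(K\log n)$, which is much smaller as soon as $\alpha>2/3$. In the decreasing phase the entire variation of $\Psi_K(z)$ can be as small as $K^{1/2+o(1)}$.

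Our results are as follows. Let $\Psi_K$ be the optimum before planting, and let $z_0=kK/n$ be the typical overlap. We show that
\begin{equation}\label{eq:intro}
\Psi_K(z)-\Psi_K\approx\frac{z^2}{4}-\frac14\sqrt{\frac{K}{\log(n/K)}}\Big(z\log\frac z{z_0}-z+z_0\Big),
\end{equation}
where each term is correct up to a factor $1+o(1)$. This holds for all $(\log n)^5\le k\le K=o(n)$, however slowly $K/n$ tends to zero. It gives all three phases. With $s=\sqrt{K\log(n/K)}$, their boundaries are
\[
k=\frac s2\qquad\text{and}\qquad k=\frac{n}{2es}.
\]
Since $s=o(\sqrt n)$, no choice of $K=o(n)$ gives an increasing landscape when $k=O(\sqrt n)$. Some choice does whenever $\sqrt n\ll k\ll n$. We also show that the densest $K$-subgraph passes from containing almost none of the clique to almost all of it at $k=s$.

We now describe the proof. Nearly optimal sets form clusters of small diameter, and sets in different clusters are almost disjoint. This is a first moment fact of the kind found in \cite{GL}. Choose a representative $T$ of a cluster and add some random edges inside $T$. This lifts the cluster and hardly moves the others, and it changes probabilities by an explicit ratio of binomial coefficients. Only one cluster can be on top, so we obtain an upper bound on the number of clusters at each distance from the optimum. Deleting edges gives a matching lower bound. The best set in a cluster may change when a single edge is changed, so we draw $T$ from a local Gibbs measure, which changes slowly. Two further switchings, on the edges at one or two nodes, convert the count of clusters into the cost of a prescribed overlap with $P$.

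Switchings are a classical tool for counting graphs \cite{MW}. An exponential density of states is the behavior of the random energy model \cite{D} and a basic hypothesis of the cavity method \cite{MPV}. Such behavior was predicted for dense submatrices in \cite{EKPZ}. Deducing it from an invariance of the disorder is in the spirit of \cite{AC,GG}. Our rough bound on the optimum uses the flatness truncation of \cite{BBSV,GZ}. Apart from standard concentration inequalities the proofs are self-contained.

The monotone phases are established for overlaps which differ by a factor $1+\delta$, for any fixed $\delta>0$. Monotonicity between consecutive integers is proved only under the stronger hypothesis of Proposition \ref{prop:strict}. We do not treat $K=\Theta(n)$, and we make no claim of hardness for general algorithms.

We end with notation. Logarithms are natural, and w.h.p.\ means with probability tending to one. Positive constants $c,C$ may change from line to line and may depend on fixed accuracy parameters $\epsilon,\delta\in(0,1)$. Inequalities are asserted for large $n$. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$.

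\section{Problem Formulation and the Main Results.}

Throughout the paper
\[
(\log n)^5\le k\le K=o(n).
\]
Let $G=\G(n,1/2)$, and let $P$ be an independent uniformly random $k$-subset of $[n]$. Let $\Psi_K$ be the largest number of edges of $G$ spanned by a $K$-set. Let $\Psi_K(z)$ be the largest number of edges spanned by a $K$-set $S$ with $|S\cap P|=z$, after all pairs in $P$ have been made edges. Introduce
\[
\rho=\frac Kn,\quad L=\log\frac1\rho,\quad s=\sqrt{KL},\quad \sigma=\sqrt{K/L},\quad z_0=k\rho,\quad z_{\min}=\min\{L^3,K^{1/4}\}.
\]
Note that $L\to\infty$ and $L\le K^{1/5}$. Put $J_\mu(z)=z\log(z/\mu)-z+\mu$ and $J=J_{z_0}$. We consider overlaps in the range
\[
R_\epsilon=\big\{z\in\mathbb Z:\ \max\{(1+\epsilon)z_0,z_{\min}\}\le z\le k\big\}.
\]

\subsection{The Unplanted Model.}

Let $Z_{ij}=1$ if $ij$ is an edge of $G$ and $Z_{ij}=-1$ otherwise. Let $Z_S$ be the sum of these signs over the pairs in $S$, and define
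\[
D=\max_{|S|=K}Z_S,\qquad D(z)=\max_{|S|=K,\ |S\cap P|=z}Z_S .
\]
Nothing is planted in these two quantities.

\begin{theorem}\label{thm:count}
Suppose $t/\sigma\to\infty$ and $t\le K^{5/4}$. W.h.p.\ the largest number of $K$-sets which each span at least $\Psi_K-t$ edges of $G$, and which pairwise share at most $K/2$ nodes, is $\exp((4+o(1))t/\sigma)$.
\end{theorem}

\begin{theorem}\label{thm:cost}
For every $\epsilon>0$, w.h.p.\ all $z\in R_\epsilon$ with $z\le K^{3/4}$ satisfy
\[
(1-\epsilon)\frac\sigma2J(z)\le D-D(z)\le(1+\epsilon)\frac\sigma2J(z).
\]
\end{theorem}

\subsection{The Planted Clique Model and the Overlap Gap Property.}

Let $f(z)=z^2-\sigma J(z)$ and $F(z)=z^2+\sigma J(z)$. The precise form of \eqref{eq:intro} is as follows.

\begin{theorem}\label{thm:curve}
For every $\epsilon>0$, w.h.p.\ all $z\in R_\epsilon$ satisfy
$\big|\Psi_K(z)-\Psi_K-\tfrac14f(z)\big|\le\epsilon F(z)$.
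\end{theorem}

Our main result is the resulting phase diagram.

\begin{theorem}\label{thm:phase}
Fix $\epsilon,\delta\in(0,1)$. The following hold w.h.p.
\begin{enumerate}
\item[(a)] \emph{Decreasing phase.} If $k\le(1-\epsilon)s/2$, then $\Psi_K(z')<\Psi_K(z)$ for all $z,z'\in R_\delta$ with $z'\ge(1+\delta)z$.
\item[(b)] \emph{Overlap gap.} Suppose $(1+\epsilon)s/2\le k\le(1-\epsilon)n/(2es)$. Let $\zeta=\Theta(\sigma\log(\sigma/z_0))$ be the larger root of $2\zeta=\sigma\log(\zeta/z_0)$. There are $c=c(\epsilon)>0$ and an integer $z_1$, with $z_0<z_1<\zeta$ and $(1+c)\zeta<k$, such that
\[
\max_{\zeta\le z\le(1+c)\zeta}\Psi_K(z)\le\min\{\Psi_K(z_1),\Psi_K(k)\}-c\zeta^2 .
\]
\item[(c)] \emph{Increasing phase.} If $k\ge(1+\epsilon)n/(2es)$, then $\Psi_K(z')>\Psi_K(z)$ for all $z,z'\in R_\delta$ with $z'\ge(1+\delta)z$.
\end{enumerate}
\end{theorem}

Part (b) is the OGP in the form used in \cite{EG}. For $K=k$, the boundary between (b) and (c) is $k=(1+o(1))(3n^2/(4e^2\log n))^{1/3}$. In particular $k=n^{2/3}$ is already in the increasing phase. Further from the boundary an elementary argument gives more. It covers $K=k=n^\alpha$ for every $\alpha\in(2/3,1)$.

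\begin{proposition}\label{prop:strict}
If $z_0\ge30\sqrt{K\log n}$, then w.h.p.\ $\Psi_K(z+1)>\Psi_K(z)$ for all $\lfloor z_0\rfloor\le z<k$.
\end{proposition}

\begin{corollary}\label{c:aon}
If $k\ge(1+\epsilon)s$, then w.h.p.\ every densest $K$-subgraph of the planted graph contains $(1-o(1))k$ nodes of $P$. If $k\le(1-\epsilon)s$, then w.h.p.\ every such subgraph contains $o(k)$ nodes of $P$.
\end{corollary}

The implication from the OGP to slow mixing is due to \cite{GZ}. It now applies throughout phase (b).

\begin{corollary}\label{c:mcmc}
In case (b), let $\pi$ give each $K$-set a weight proportional to $e^{\lambda e(S)}$, where $e(S)$ is its number of edges in the planted graph and $\lambda\ge C(\epsilon)L^2$. Consider a $\pi$-reversible chain which exchanges one node at a time, started from $\pi$ conditioned on $|S\cap P|<\zeta$. W.h.p.\ the overlap stays below $\zeta$ for $\exp(\Omega(\lambda\zeta^2))$ steps.
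\end{corollary}

\section{Preliminary Results.}

From now on $S,T$ denote $K$-sets unless stated otherwise. We use the metric $d(S,T)=|S\setminus T|$, and write $h_v(T)=\sum_{u\in T\setminus\{v\}}Z_{uv}$. Put
\[
m=\binom K2,\quad H=\log\binom nK,\quad V=\sqrt{2mH},\quad b=\frac Vm,\quad
\eta=\Big(\rho+\frac1K\Big)^{1/4000},\quad \gamma=\max\{\eta,L^{-1/2}\}.
\]
Then $KL\le H\le K(L+1)$ and $bV=2H$. Also $V\sim Ks$, $b\sim2/\sigma$, $bs\sim2L$, and $b,\eta,\gamma\to0$.

\subsection{Tail Bounds.}

We use Hoeffding's bound $\exp(-x^2/(2\sum a_i^2))$ for the upper tail of a sum of independent signs with coefficients $a_i$, and its version for sampling without replacement \cite{H}. If $Y$ is binomial or hypergeometric with mean at most $\mu$, then for $\lambda\ge0$ and $x\ge\mu$,
\begin{equation}\label{eq:chern}
\E e^{\lambda Y}\le e^{\mu(e^\lambda-1)},\qquad \p(Y\ge x)\le e^{-J_\mu(x)}.
\end{equation}
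We also use two inequalities of Talagrand. Since $D$ is a convex $\sqrt m$-Lipschitz function of independent signs, \cite{T} gives
\begin{equation}\label{eq:tal1}
\p(|D-\operatorname{med}D|\ge t)\le4e^{-t^2/(16m)}.
\end{equation}
Next, let $Y$ be a function of independent variables which changes by at most one when one variable changes. Suppose that $Y\ge y$ can always be certified by the values of $y$ variables. Then \cite[Theorem 7.7.1]{AS} gives
\begin{equation}\label{eq:tal2}
\p(Y\le y-\Delta)\,\p(Y\ge y)\le e^{-\Delta^2/(4y)}.
\end{equation}

\subsection{Clusters of Nearly Optimal Sets.}

Let $\pi(q)$ be the fraction of $K$-sets which meet a given one in $qK$ nodes. For such a pair and $x\ge0$, Hoeffding's bound for $Z_S+Z_T$ gives
\begin{equation}\label{eq:pair}
\p(Z_S\ge x,\ Z_T\ge x)\le\exp\Big(-\frac{x^2}{m(1+q^2)}\Big).
\end{equation}
Write $y=1-q$. We have $\pi(q)\le\binom K{qK}\rho^{qK}$, and
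\begin{equation}\label{eq:near}
e^H\pi(q)\le\binom K{yK}\binom n{yK}\le\exp\big(yH+2yK\log(e/y)\big).
\end{equation}
Put $\Phi(q)=\log\pi(q)+2Hq^2/(1+q^2)$. The quantity $2q^2/(1+q^2)$ is at most $0.8q$ for $q\le1/2$, and at most $q-0.4y^2$ for $q\ge1/2$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(q)\le\begin{cases}
2\rho^{1/10}H,& q\le\rho^{1/20},\\
-qKL/10,&\rho^{1/20}\le q\le1/2,\\
2yK\log(e/y)-0.4y^2H,& q\ge1/2.
\end{cases}
\end{equation}

\begin{lemma}\label{l:rough}
The probability that $D<(1-\eta^{10})V$ is negligible.
\end{lemma}

\begin{proof}
Let $x$ be the largest integer at most $V$ with the parity of $m$. Let $W$ count the sets with $Z_S=x$. Stirling's formula gives $\p(Z_T=x)=\exp(-H+O(E))$, where $E=L^2+\log K\le HK^{-1/2}$. Thus $\E W=e^{O(E)}$.

Fix $T$ and condition on $Z_T=x$. If $A\subset T$ has size $(1-y)K$ with $y\le1/2$, then the number $m_y$ of pairs in $T$ but not in $A$ is at least $1.5ym$. Call $T$ flat if $Z_T-Z_A\ge0.9\,xm_y/m$ for all such $A$ with $y\ge\rho^{1/100}$. For one $A$ this fails with probability at most $e^{-0.014yH}$. There are at most $e^{yK(1+L/100)}$ sets $A$ of this size. Hence $T$ is flat with probability at least $1/2$.

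We bound the conditional expectation of $W\one_{\rm flat}$ according to the overlap $q$ of $S$ with $T$.
\begin{itemize}
\item Each $q\le1/2$ contributes at most $e^{\Phi(q)+O(E)}$, by \eqref{eq:pair}.
\item Each $y<\rho^{1/100}$ contributes at most $\exp(2\rho^{1/100}H)$, by \eqref{eq:near}.
\item For any other $y$ there are at most $e^{1.03yH}$ sets $S$. If $T$ is flat and $Z_S=x$, then the $m_y$ signs in $S$ but not in $T$ sum to at least $0.9\,xm_y/m$. This has probability at most $e^{-1.2yH}$.
\end{itemize}
The total is at most $\exp(C\eta^{40}H)$. By symmetry and the Cauchy--Schwarz inequality,
\[
\p(W\ge1)=\E W\cdot\E[W^{-1}\mid Z_T=x]\ge\frac{\E W}{4\,\E[W\one_{\rm flat}\mid Z_T=x]}\ge e^{-C\eta^{40}H}.
\]
Now \eqref{eq:tal1} gives $\operatorname{med}D\ge(1-C\eta^{20})V$. A second application of \eqref{eq:tal1} proves the lemma.
\end{proof}

Call a value \emph{high} if it is at least $(1-\eta^3)V$, and \emph{very high} if it is at least $(1-\eta^8)V$. We apply the same words to a set $T$ according to $Z_T$. The expected number of high sets is at most $e^{2\eta^3H}$. A high set $T$ is \emph{regular} if
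\begin{enumerate}
\item[(R1)] $Z_T\le(1+\eta)V$;
\item[(R2)] every high $S$ satisfies $|S\cap T|\le\eta K$ or $d(S,T)\le\gamma K$;
\item[(R3)] at most $\gamma K$ nodes $v\notin T$ have $h_v(T)\ge3s/2$.
\end{enumerate}

\begin{lemma}\label{l:good}
The expected number of high sets which are not regular is negligible. Moreover, the following event $\Ev$ fails with negligible probability: $D\ge(1-\eta^{10})V$, every high set is regular,
\begin{equation}\label{eq:low}
\sum_{T\text{ not high}}e^{bZ_T}\le\exp(2H-\eta^6H/2),
\end{equation}
and for all sets $A\subset B\subset[n]$ with $|B|\le K$,
\begin{equation}\label{eq:lip}
|Z_B-Z_{B\setminus A}|\le3K\sqrt{|A|L}.
\end{equation}
\end{lemma}

\begin{proof}
The expected number of violations of (R1) is at most $e^{-2\eta H}$. By \eqref{eq:pair}, the expected number of high pairs with overlap $q$ is at most $\exp(\Phi(q)+4\eta^3H)$. By \eqref{eq:Phi} this is at most $e^{-c\eta^2H}$ for $\eta\le q\le1-\gamma$. With $i=\lceil\gamma K\rceil$, the expected number of violations of (R3) is at most $e^{2\eta^3H}\binom nie^{-9iL/8}\le e^{-c\gamma H}$.

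Let $u=(1-\eta^3)V$ and $b'=u/m<b$. Then $\E[e^{bZ_T};Z_T<u]\le e^{(b-b')u}\E e^{b'Z_T}\le e^{H-\eta^6H}$, and Markov's inequality gives \eqref{eq:low}. Finally, there are at most $e^{2K(L+1)}$ pairs $A,B$, and each violates \eqref{eq:lip} with probability at most $2e^{-4.5KL}$.
\end{proof}

On $\Ev$, the relation $d(S,T)\le\gamma K$ is an equivalence relation on high sets. We call its classes \emph{clusters}.

\subsection{Local Gibbs Weights and Switchings.}

Let $U$ be a set of at most two nodes. For $T$ disjoint from $U$, define
\[
\kappa^U(T)=e^{bZ_T}\Big/\sum_{T':\ T'\cap U=\emptyset,\ d(T',T)\le4\gamma K}e^{bZ_{T'}} .
\]
Put $\kappa^U(T)=0$ otherwise, and write $\kappa=\kappa^\emptyset$. These weights do not depend on the signs incident to $U$. They have two basic properties.
\begin{enumerate}
\item[(W1)] For every $Z$, a family of sets of diameter at most $4\gamma K$ has total weight at most $1$.
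\item[(W2)] On $\Ev$, a cluster containing a very high set has total weight at least $1/2$.
\end{enumerate}
The first is immediate. For the second, replace the nodes of $U$ in the very high set by other nodes. This costs at most $4K$, and gives a member $T$ of the cluster with $e^{bZ_T}\ge\exp(2H-4\eta^8H)$. This single term exceeds the sum in \eqref{eq:low}. The denominators contain only members of the cluster and sets which are not high, so (W2) follows.

The \emph{mass} of a property of $(Z,T)$ means $\E\sum_T\kappa^U(T)\one\{\text{the property holds}\}$.

Let $\mathcal F$ be a set of $N$ pairs, and let $Z(\mathcal F)$ be the sum of their signs. To \emph{raise} $\mathcal F$ by $j$ flips means to flip $j$ of its negative signs, chosen uniformly. Denote the result by $Z^\up$. \emph{Lowering} is defined in the same way with positive signs, and gives $Z^\dn$. An impossible operation contributes zero to all expectations. Counting pairs of configurations in two ways gives, for every $\phi\ge0$,
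\begin{equation}\label{eq:switch}
\E\,\phi(Z,Z^\up)=\E\big[r(Z^\dn(\mathcal F))\,\phi(Z^\dn,Z)\big],\qquad
r(x)=\frac{\binom{(N+x)/2+j}{j}}{\binom{(N-x)/2}{j}}=\prod_{i=1}^j\frac{N+x+2i}{N-x-2i+2}.
\end{equation}
Thus raising from the sum $x$ costs a factor $r(x)$, and lowering to the sum $x$ costs a factor $1/r(x)$. The function $r$ is increasing. For $|x|+j=o(N)$,
\begin{equation}\label{eq:r}
\log r(x)=\frac{2j(x+j)}N+o\Big(\frac{j(|x|+j)}N\Big).
\end{equation}

The set $\mathcal F$ will be either the pairs in $T$, or the \emph{row} $\{v\}\times T$ of a node $v\notin T$. Suppose the flips are chosen among at least $N/3$ signs, and let $S$ be determined before they are chosen. If $d(S,T)\le4\gamma K$, let $Y$ count the flipped pairs with an endpoint in $T\setminus S$. If $|S\cap T|\le\eta K$, let $Y$ count the flipped pairs inside $S$. In both cases
\begin{equation}\label{eq:Y}
Y\text{ is hypergeometric with }\E Y\le30\gamma j.
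\end{equation}

\section{Counting the Clusters. Proof of Theorem \ref{thm:count}.}

Let $\A$ be a nonempty deterministic family of $K$-sets. Let $D_\A=\max_{S\in\A}Z_S$, and let $S_\A$ be the first maximizer in a fixed order of all $K$-sets. Put
\[
X(T)=\max\{Z_S:\ S\in\A,\ d(S,T)\le\gamma K\},
\]
with $\max\emptyset=-\infty$. All estimates are uniform in $\A$ and $U$.

\begin{lemma}\label{l:mass}
Let $M(t)$ be the mass of the property that $T$ and $X(T)$ are high and $X(T)\ge D_\A-t$. For every $\epsilon>0$ we have $M(t)\le Ce^{(1+\epsilon)bt}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $Q=\sup_{t\ge0}e^{-(1+\epsilon)bt}M(t)$, which is finite. For $t\ge\eta V$ we have $M(t)\le e^{2\eta^3H}\le e^{bt}$. Suppose $t<\eta V$, and put $\delta=\epsilon/10$ and $j=\lceil t/(2-4\delta)+1/b\rceil$.

Sets which are not regular contribute at most $1$ to $M(t)$. For a regular $T$ counted in $M(t)$, raise the pairs in $T$ by $j$ flips. Both $T$ and $X(T)$ remain high. The weight $\kappa^U(T)$ does not decrease, because no set gains more than $T$. Apply \eqref{eq:Y} to a set attaining $X(T)$. With probability at least $1/2$, the new value of $X(T)$ is at least
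\[
D_\A-t+2(1-\delta)j\ge D_\A+2\delta j,
\]
where $D_\A$ is the old optimum. By (R1) and \eqref{eq:r}, the cost of the switching is at most $e^{(2+o(1))bj}\le Ce^{(1+\epsilon)bt}$. So \eqref{eq:switch} gives
\[
M(t)\le1+Ce^{(1+\epsilon)bt}M',
\]
where $M'$ is the mass of the property that $T$ and $X(T)$ are high and $X(T)\ge D_\A(Z^\dn)+2\delta j$.

Sets which are not regular contribute at most $1$ to $M'$. By (W1), so do the sets within distance $\gamma K$ of $S_\A$. For any remaining $T$ the set $S_\A$ is high, so $|S_\A\cap T|\le\eta K$. Let $i=D_\A-X(T)$, a nonnegative integer. The property requires at least $\delta j+i/2$ flips inside $S_\A$. By \eqref{eq:Y} and \eqref{eq:chern} with $\lambda=1$, this has probability at most $e^{-\delta j/2-i/2}$. Since $j\ge1/b\to\infty$,
\[
M'\le2+e^{-\delta j/2}\sum_{i\ge0}e^{-i/2}M(i)\le2+o(1)Q.
\]
Hence $Q\le C+o(1)Q$, and $Q$ is bounded.
\end{proof}

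Let $\mathcal G_\A(t)$ be the event that $D_\A$ is very high and that $Z_S\le D_\A-t$ for every $S\in\A$ with $|S\cap S_\A|\le K/2$. On $\Ev$, let $\mathcal N(t)$ be the number of clusters containing a set with $Z_S\ge D-t$.

\begin{lemma}\label{l:gap}
For every $\epsilon>0$ and all $0\le t\le\eta^9V$,
\begin{align}
\E[\mathcal N(t);\Ev]&\le Ce^{(1+\epsilon)bt},\label{eq:Nup}\\
\p(\mathcal G_\A(t)\cap\Ev)&\le Ce^{-(1-\epsilon)bt},\label{eq:gap}\\
\p\big(\Ev,\ \mathcal N(t)\le e^{(1-\epsilon)bt}\big)&\le Ce^{-cbt}.\label{eq:Nlow}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from (W2) and Lemma \ref{l:mass}, with $\A$ the family of all $K$-sets. For the others we may assume $bt\ge1$.

We start with a general estimate. Let $B\subset\Ev$ be an event on which $S_\A$ is very high. For $T$ in the cluster of $S_\A$, lower the pairs in $T$ by $j\le\eta^9V$ flips. Then
\[
\frac1{\kappa_{Z^\dn}(T)}=\sum_{T':\ d(T',T)\le4\gamma K}e^{b(Z_{T'}-Z_T)}e^{2bY(T')},
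\]
where $Y(T')$ counts the flips outside $T'$. By \eqref{eq:Y} and \eqref{eq:chern}, the conditional expectation is at most $e^{100\gamma bj}/\kappa_Z(T)$. Thus $\kappa_{Z^\dn}(T)\ge\frac14e^{-100\gamma bj}\kappa_Z(T)$ with probability at least $3/4$.

Suppose that a rule assigns to every configuration $Z'$ a family $\mathcal T(Z')$ of $\kappa_{Z'}$-weight at most $N_0$. Suppose also that, for each $Z\in B$ and each $T$ as above, $T\in\mathcal T(Z^\dn)$ with probability at least $3/4$. Since $T$ is high, the lowering costs at most $e^{-(2-o(1))bj}$. Therefore (W2) and \eqref{eq:switch} give
\begin{equation}\label{eq:lower}
\p(B)\le16N_0e^{-(2-o(1))bj}.
\end{equation}

For \eqref{eq:gap}, take $B=\mathcal G_\A(t)\cap\Ev$ and let $j$ be the largest integer below $t/2$. The new maximizer $S'=S_\A(Z^\dn)$ has $Z_{S'}\ge Z^\dn_{S'}\ge D_\A-2j>D_\A-t$. So in $Z$ it belongs to the cluster of $S_\A$, and $d(S',T)\le\gamma K$. Take $\mathcal T(Z')$ to be the ball of radius $\gamma K$ around $S_\A(Z')$, with $N_0=1$.

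For \eqref{eq:Nlow}, let $\A$ be the family of all $K$-sets. Put $\delta=\epsilon/3$, $N_0=e^{(1-\epsilon)bt}$ and $j=\lfloor(1-2\delta)t/2\rfloor$. Let $B$ be the event that $\Ev$ holds, $\mathcal N(t)\le N_0$, and $\mathcal G_\A(\delta t)$ fails. On $B$, some other cluster contains a set of value above $D-\delta t$. By \eqref{eq:Y}, with probability at least $3/4$ this set loses at most $\delta t$. In that case $D-2\delta t\le D(Z^\dn)\le D$.

Let $\mathcal H(Z')=\{S:Z'_S\ge D(Z')-2j\}$. In the case just described, $\mathcal H(Z^\dn)$ contains $S_\A(Z)$, and all its members have $Z_S\ge D-t$. It can therefore be covered by at most $N_0$ families of diameter at most $\gamma K$. Define $\mathcal T(Z')$ to be the $\gamma K$-neighborhood of $\mathcal H(Z')$ if such a cover exists, and to be empty otherwise. By (W1) its weight is at most $N_0$. Now \eqref{eq:lower} gives $\p(B)\le Ce^{-\delta bt/2}$, and \eqref{eq:gap} bounds the probability of $\mathcal G_\A(\delta t)\cap\Ev$.
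\end{proof}

On $\Ev$, the number in Theorem \ref{thm:count} equals $\mathcal N(2t)$. Since $b\sim2/\sigma$, the theorem follows from \eqref{eq:Nup} and \eqref{eq:Nlow}.

\section{Switching at a Single Node. Preliminary Estimates.}

The next lemma says that if raising a row creates a new optimum, then it almost always creates a large gap.

\begin{lemma}\label{l:row}
Fix $\delta>0$. Let $v\in U$, $1\le j\le2s$ and $0<t\le10s$. Obtain $Z^\dn$ by lowering $\{v\}\times T$ by $j$ flips. The mass of the property
\[
T\text{ is high},\qquad X(T)\text{ is very high},\qquad X(T)\ge D_\A(Z^\dn)+t+\delta s
\]
is at most $\p(\mathcal G_\A(t),\ v\in S_\A)$ plus a negligible quantity.
\end{lemma}

\begin{proof}
The property implies $X(T)\ge D_\A-2j$. We discard three parts of negligible mass.

The first consists of the sets $T$ which are not regular. The second is where $h_v(T)<-K/3$. To bound it, resample all signs at $v$. This leaves $Z_T$ and $\kappa^U(T)$ unchanged and moves each $Z_S$ by at most $2K$. So $T$ is counted by $M(5K)$ in the new configuration, which is independent of the old row. This part has mass at most $M(5K)e^{-K/18}=e^{O(s)-K/18}$.

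In the remaining part at least $K/3$ signs of the row are positive. Let $S'$ be the best member of $\A$ with $|S'\cap T|\le\eta K$, if there is one. The third part is where more than $\delta s/2$ flips fall inside $S'$. By \eqref{eq:Y} and \eqref{eq:chern}, its mass is at most $M(2j)e^{-\delta s/4}=e^{O(L)-\delta s/4}$.

Outside these parts, every $S\in\A$ with $|S\cap T|\le\eta K$ has
\[
Z_S\le D_\A(Z^\dn)+\delta s\le X(T)-t.
\]
Sets which are not high also have value at most $X(T)-t$. By (R2), it follows that $d(S_\A,T)\le\gamma K$ and that $\mathcal G_\A(t)$ holds. Also $v\in S_\A$, because the lowering decreased the optimum. Summing over $T$ with (W1) proves the lemma.
\end{proof}

We deduce that most nodes of a constrained optimum have a large degree into its cluster. This holds even among a small set of nodes favored by the constraint.

\begin{lemma}\label{l:core}
Fix $\epsilon\in(0,1)$. Suppose $A\subset[n]$ satisfies $|S\cap A|\le w$ for all $S\in\A$, where $w\ge1$. Let $|U_0|\le1$. Let $B$ be the event that $\Ev$ holds and $S_\A$ is very high, and let $\Cl$ be the cluster of $S_\A$. Then
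\[
\E\Big[\one_B\sum_{v\in S_\A\cap A}\ \sum_{T\in\Cl}\kappa^{U_0\cup\{v\}}(T)\,\one\{h_v(T)<(2-\epsilon)s\}\Big]\le\rho^cw.
\]
\end{lemma}

\begin{proof}
For each term, raise $\{v\}\times T$ by $j=\lfloor\epsilon s/2\rfloor$ flips. The weight and $Z_T$ are unchanged. By \eqref{eq:r}, the cost is at most $\exp((2\epsilon-\epsilon^2/2+o(1))L)$.

Fix $\delta$ much smaller than $\epsilon^2$. By \eqref{eq:Y}, with probability at least $1/2$ the old maximizer gains at least $(\epsilon-\delta)s$. Apply \eqref{eq:switch}, and then Lemma \ref{l:row} with $t=(\epsilon-2\delta)s$. By \eqref{eq:gap},
\[
\sum_{v\in A}\p(\mathcal G_\A(t),\ v\in S_\A)\le w\,\p(\mathcal G_\A(t))\le w\,e^{-(2\epsilon-7\delta)L}.
\]
The expectation is thus at most $2w\exp((7\delta-\epsilon^2/2+o(1))L)$ plus a negligible quantity.
\end{proof}

\section{Upper Bound on the Constrained Optimum.}

We prove the first inequality of Theorem \ref{thm:cost}. On $\Ev$, define the \emph{envelope} of a cluster $\Cl$ by
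\[
\operatorname{env}(\Cl)=\Big\{v:\ \sum_{T\in\Cl}\kappa^{\{v\}}(T)\one\{h_v(T)\ge3s/2\}\ge\frac14\Big\}.
\]
It depends on $Z$ but not on $P$.

\begin{lemma}\label{l:env}
On $\Ev$, every envelope has at most $(1+10\gamma)K$ nodes.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure on $\Cl$ proportional to $e^{bZ_T}$, and fix $T_0\in\Cl$. At most $2\gamma K$ nodes outside $T_0$ have $\nu(v\in T)>1/2$. If $\nu(v\in T)\le1/2$, then $\kappa^{\{v\}}\le2\nu$ on $\Cl$. If such a node is in the envelope, then $\nu(v\notin T,\ h_v(T)\ge3s/2)\ge1/8$. By (R3), at most $8\gamma K$ nodes have this property.
\end{proof}

For $z\ge(1+\epsilon)z_0$ we have
\begin{equation}\label{eq:J}
z+zJ'(z)\le C_\epsilon J(z).
\end{equation}
Moreover $J(z)\ge cL$ on $R_\epsilon$. Indeed, either $z\ge L^3$, or $K\le L^{12}$ and hence $z_0\le n^{-1/2}$.

Fix $\delta$ small in terms of $\epsilon$. Since $k/z_0=e^L$, the range of Theorem \ref{thm:cost} is covered by $O(L/\delta)$ intervals $[z,(1+\delta)z]$ with $z$ in that range. For one interval, let $\A$ consist of the sets whose overlap with $P$ lies in it. Take $t\le J(z)/b$. Then $t\le K^{3/4}s\le\eta^9V$.

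Suppose that $\Ev$ holds and $D_\A\ge D-t$, and let $\Cl$ be the cluster of $S_\A$. Condition on $P$, and apply Lemma \ref{l:core} with $A=P$, $w=2z$, $U_0=\emptyset$ and parameter $1/2$. By (W2), each node of $S_\A\cap P$ outside $\operatorname{env}(\Cl)$ contributes at least $1/4$ to the sum there. By Markov's inequality, except with probability $8\rho^c/\delta$ we have
\[
|\operatorname{env}(\Cl)\cap P|\ge(1-\delta)z.
\]

Now condition on $Z$ instead. The cluster $\Cl$ is one of $\mathcal N(t)$ clusters determined by $Z$. By Lemma \ref{l:env}, \eqref{eq:chern}, \eqref{eq:Nup} and \eqref{eq:J}, the probability that $\Ev$ holds and one of them satisfies the last display is at most
\[
Ce^{(1+\delta)bt}\exp\big(-J_{(1+10\gamma)z_0}((1-\delta)z)\big)\le C\exp\big((1+\delta)bt-(1-C'_\epsilon\delta)J(z)\big).
\]
Choose $bt=(1-(C'_\epsilon+2)\delta)J(z)$. The bound is then at most $Ce^{-\delta J(z)}\le\rho^c$.

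Since $L\rho^c\to0$, w.h.p.\ $D_\A<D-t$ for every interval. By \eqref{eq:J}, $J$ varies by a factor $1+O_\epsilon(\delta)$ on each interval. As $b\sim2/\sigma$, taking $\delta$ small proves the first inequality of Theorem \ref{thm:cost}.

\section{Lower Bound on the Constrained Optimum. Proof of Theorem \ref{thm:cost}.}

Let $z^*$ be the overlap of the unconstrained maximizer with $P$. It is hypergeometric with mean $z_0$, so w.h.p.
\begin{equation}\label{eq:zstar}
z^*\le\max\{(1+\epsilon/3)z_0,\ z_{\min}/3\}.
\end{equation}
Exchanging $z-z^*$ nodes of this maximizer and using \eqref{eq:lip} twice gives, on $\Ev$,
\begin{equation}\label{eq:crude}
D(z)\ge D-6K\sqrt{zL},\qquad z^*\le z\le k.
\end{equation}
In particular, on $\Ev$ the event $\Ev_y=\Ev\cap\{D(y)\ge(1-\eta^9)V\}$ holds for all $z^*\le y\le\min\{k,K^{3/4}\}$.

\subsection{Increasing the Overlap by One.}

Fix $\delta\in(0,1/10)$. For $0\le y<k$ with $y\le K^{3/4}$, put
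\[
t_y=\frac1b\Big(\log_+\frac{y+1}{z_0}+30\delta L\Big),
\]
where $\log_+=\max\{\log,0\}$. Note that $t_y\le3s$.

\begin{lemma}\label{l:step}
For all $w\ge0$,
\begin{equation}\label{eq:tail}
\p\big(\Ev_y,\ D(y)-D(y+1)>3s+w\big)\le\frac k{k-y}\,e^{-w^2/(2K)}.
\end{equation}
If $y\le(1-\delta)k$, then also $\p(\Ev_y,\ D(y)-D(y+1)>t_y)\le\rho^c$.
\end{lemma}

\begin{proof}
Condition on $P$, and let $S$ be the first maximizer with overlap $y$.

Call $u\in S$ \emph{light} if $h_u(S)\le(2+\delta)s$. Suppose the set $A$ of light nodes has size $\theta K$. On $\Ev_y$, \eqref{eq:lip} gives
\[
\sum_{u\in A}h_u(S)=Z_A+Z_S-Z_{S\setminus A}\ge-6\sqrt\theta\,Ks.
\]
On the other hand $\sum_{u\in S}h_u(S)=2Z_S\le(2+o(1))Ks$. Hence $(1-\theta)(2+\delta)-6\sqrt\theta\le2+o(1)$. Since $y=o(K)$, at least $cK$ nodes of $S\setminus P$ are light.

For $v\in P$, let $S^v$ be the first maximizer with overlap $y$ among the sets avoiding $v$. It is independent of the signs at $v$, and it equals $S$ whenever $v\notin S$. Exchanging a light node of $S\setminus P$ for $v$ shows that $D(y)-D(y+1)\le3s-h_v(S^v)$ for all $k-y$ nodes $v\in P\setminus S$. Hoeffding's bound, summed over $v\in P$, proves \eqref{eq:tail}.

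Let $B$ be the event in the second claim. Consider the quadruples $(Z,u,v,T)$ in which $Z\in B$, $u\in S\setminus P$ is light, $v\in P\setminus S$, and $T$ is in the cluster of $S$. Give them the weights $\kappa^{\{u,v\}}(T)$. By (W2), their total mass is at least $cKk\,\p(B)$. After discarding mass at most $\rho^cKk$, we may assume
\begin{equation}\label{eq:typ}
h_u(T)\ge(2-\delta)s,\qquad h_v(T)\le\delta s,\qquad h_v(S)\ge-\delta s.
\end{equation}
For the first condition, apply Lemma \ref{l:core} with $A=[n]$ and $U_0=\{v\}$, and sum over $v\in P$. For the other two, replace $S$ by $S^v$ and its cluster by the ball of radius $\gamma K$ around $S^v$. These and the weights are independent of the signs at $v$. So (W1) and Hoeffding's bound show that the discarded mass is at most $2Kke^{-\delta^2L/2}$.

Put $j=\lfloor s\rfloor$. First lower $\{u\}\times T$ by $j$ flips, and then raise $\{v\}\times T$ by $j$ flips. Neither step changes $Z_T$ or its weight. By \eqref{eq:r} and \eqref{eq:typ}, the combined cost is at most
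\[
\exp\big(-2(1-\delta)L+2(1+\delta)L+o(L)\big)\le e^{5\delta L}.
\]
The set $S'=(S\setminus\{u\})\cup\{v\}$ has overlap $y+1$, and $d(S',T)=d(S,T)$. By \eqref{eq:Y} and \eqref{eq:typ}, with probability at least $1/2$ its final value is at least $D(y)-4\delta s$, which is very high. The lowering step does not increase $D(y+1)$.

We can therefore apply \eqref{eq:switch} to both steps, followed by Lemma \ref{l:row}. Here $\A$ is the family of sets with overlap $y+1$, and $t=t_y-5\delta s>0$. There are at most $n$ choices of $u$, and exactly $y+1$ nodes $v\in P$ lie in $S_\A$. Thus
\[
cKk\,\p(B)\le\rho^cKk+2e^{5\delta L}\,n(y+1)\,\p(\mathcal G_\A(t))+n^{-\omega(1)}.
\]
We have $\log((y+1)/z_0)+19\delta L\le bt\le4L$. By \eqref{eq:gap} with parameter $\delta$,
\[
\p(\mathcal G_\A(t))\le C\frac{z_0}{y+1}e^{-15\delta L}+n^{-\omega(1)}.
\]
Since $nz_0=Kk$, the claim follows.
\end{proof}

Let $\xi_y=(D(y)-D(y+1)-t_y)_+\one_{\Ev_y}$. For $y\le(1-\delta)k$, combine the second claim with \eqref{eq:tail} for $w\ge s$. This gives $\E\xi_y\le\rho^cs$. Apply Markov's inequality at the $O(L)$ dyadic scales between $\max\{z_0,1\}$ and $k$, and decrease $c$. W.h.p.
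\begin{equation}\label{eq:xi}
\sum_{y<z,\ y\le(1-\delta)k}\xi_y\le\rho^czs\qquad\text{for all }\max\{z_0,1\}\le z\le\min\{k,K^{3/4}\}.
\end{equation}
For $y>(1-\delta)k$, \eqref{eq:tail} shows that the excess of the step over $3s$, on $\Ev_y$, has mean at most $C\sqrt{K\log(ek/(k-y))}$. These means sum to $O(k\sqrt K)=o(ks)$. So w.h.p.\ the steps with $y>(1-\delta)k$ cost at most $4\delta ks$ altogether.

\subsection{Large Overlaps.}

Let $a=1/20000$, and suppose that $z\ge z_0\rho^{-a}$ is in the range of Theorem \ref{thm:cost}. Sum the steps from $z^*$ to $z$, using \eqref{eq:zstar} and \eqref{eq:xi}. The steps with $y>(1-\delta)k$ occur only if $z>k/2$. W.h.p., simultaneously for all such $z$,
\[
b(D-D(z))\le z\log(z/z_0)+60\delta zL.
\]
Since $\log(z/z_0)\ge aL$, the right side is at most $(1+60\delta/a+o(1))J(z)$. Taking $\delta$ small proves the second inequality of Theorem \ref{thm:cost} for these $z$.

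\subsection{Small Overlaps.}

It remains to treat $z<z_0\rho^{-a}$. If there is such a $z\ge1$, then $K\ge k\ge\rho^{-1/2}$. Consequently
\[
z\ge L^3,\qquad z\le k/2,\qquad \eta z/z_0\le2\rho^a.
\]
Form a grid of integers, starting at $\lceil\max\{(1+\epsilon/2)z_0,L^3/2\}\rceil$ and ending below $\min\{z_0\rho^{-a},K^{3/4}\}$. The point after $y$ is $y+\lceil\Delta\rceil$, where $\Delta=yL^{-5/4}$. The grid has $O(L^{9/4})$ points. Each remaining $z$ satisfies $y+\Delta\le z\le y+4\Delta$ for some grid point $y$.

Fix a grid point $y$, and let $N=\lceil e^{J(y)}\rceil$. By \eqref{eq:Nlow}, on $\Ev$ and outside an event of probability $Ce^{-cJ(y)}$, there are sets $S_1,\dots,S_N$ in distinct clusters with
\begin{equation}\label{eq:Si}
Z_{S_i}\ge D-(1+\epsilon/2)J(y)/b.
\end{equation}
Choose them as functions of $Z$, and condition on $Z$. We show that one of them has overlap in $(y-\Delta,y+\Delta)$. By \eqref{eq:chern},
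\[
\p\big(\max_i|S_i\cap P|\ge y+\Delta\big)\le2e^{J(y)-J(y+\Delta)}\le2e^{-c\Delta}.
\]

For the other direction, let $P^-$ contain each node independently with probability $p=(1-k^{-1/3})k/n$. Couple it with $P$, once for the whole grid, so that $P^-\subset P$ w.h.p. Put $\mu=Kp$, $Y_i=|S_i\cap P^-|$ and $\theta=y\rho^a+\log y$. Stirling's formula gives
\[
\p(Y_i=y)\ge\exp\big(-J_\mu(y)-O(y^2/K+\log y)\big)\ge e^{-J(y)-C\theta}.
\]
For $i\ne i'$ we have $|S_i\cap S_{i'}|\le\eta K$. So with $\lambda=\log(y/\mu)$,
\[
\p(Y_i=Y_{i'}=y)\le\exp\big(-2\lambda y+2\mu(e^\lambda-1)+\eta\mu(e^\lambda-1)^2\big)\le e^{-2J(y)+C\theta}.
\]
The second moment method gives $\p(\max_iY_i\ge y)\ge e^{-C\theta}$. Since $y\ge L^3/2$, we have $\theta=o(\Delta^2/y)$ and $\Delta^2/y\ge\sqrt L/2$. Hence \eqref{eq:tal2} gives $\p(\max_iY_i\le y-\Delta)\le e^{-c\sqrt L}$.

The failure probabilities sum to $o(1)$ over the grid. So w.h.p., for each remaining $z$, some set satisfying \eqref{eq:Si} has overlap in $(y-\Delta,z]$. By \eqref{eq:zstar} this overlap is at least $z^*$. Reaching $z$ takes at most $5\Delta$ steps. By \eqref{eq:xi} and \eqref{eq:J}, they cost at most
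\[
15\Delta s+\rho^czs=O(zL^{-1/4}/b)=o(J(z)/b).
\]
As $J(y)\le J(z)$, the proof of Theorem \ref{thm:cost} is complete.

\section{Overlap Gap Property.}

\subsection{Proof of Theorem \ref{thm:curve}.}

After planting, a set $S$ with overlap $z$ spans $\frac12(m+Z_S)+\frac12(\binom z2-Z_{S\cap P})$ edges. By a union bound, w.h.p.\ $|Z_A|\le2|A|^{3/2}\sqrt{\log n}$ for all $A\subset[n]$. Thus
\[
\Psi_K(z)-\Psi_K=\frac{z^2}4-\frac{D-D(z)}2+O(z^{3/2}\sqrt{\log n}).
\]
On $R_\epsilon$, \eqref{eq:J} gives $F(z)\ge c(z^2+\sigma z)\ge cz^{3/2}\sqrt\sigma$. Since $\sigma\ge(\log n)^2$, the error term is $o(F(z))$. For $z\le K^{3/4}$ apply Theorem \ref{thm:cost}. For $z>K^{3/4}$, \eqref{eq:zstar} and \eqref{eq:crude} give $D-D(z)=o(z^2)$, and also $\sigma J(z)\le zs=o(z^2)$. \qed

\subsection{Proof of Theorem \ref{thm:phase}.}

We have $f'(z)=2z-\sigma\log(z/z_0)$. The function $J$ is convex and vanishes at $z_0$, so $F(z)/z$ increases for $z\ge z_0$. Therefore
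\begin{equation}\label{eq:F}
F(z')-F(z)\ge\frac\delta{1+\delta}F(z')\qquad\text{if }z\ge z_0\text{ and }z'\ge(1+\delta)z.
\end{equation}

(a) The function $\log(z/z_0)/z$ is unimodal. On $[(1+\delta)z_0,k]$ its minimum is its value $L/k$ at $k$, because $\rho L\to0$. Hence $\sigma\log(z/z_0)\ge sz/k\ge2z/(1-\epsilon)$ there, and so $f'\le-cF'$. By \eqref{eq:F}, $f(z')-f(z)\le-cF(z')$. Apply Theorem \ref{thm:curve} with a sufficiently small accuracy parameter.

(c) The hypothesis says that $z_0\ge(1+\epsilon)\sigma/(2e)$. Hence $\sigma\log(z/z_0)\le\sigma z/(ez_0)\le2z/(1+\epsilon)$, and so $f'\ge cF'$. Conclude as in (a).

(b) Now $z_0\le(1-\epsilon)\sigma/(2e)$. The number $x=2\zeta/\sigma$ is the larger root of $x-\log x=\log(\sigma/(2z_0))$. The right side is at least $1+\epsilon$, so $x\ge1+\epsilon$ and $x=\Theta(\log(\sigma/z_0))$. Also
\[
f'(\zeta w)=2\zeta\Big(w-1-\frac{\log w}x\Big).
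\]
Put $w_0=1/(1+\epsilon/2)$. The second derivative of $w\mapsto f(\zeta w)$ is $2\zeta^2(1-1/(wx))$. Hence, for some $c_1=c_1(\epsilon)>0$ and all $w\ge w_0$,
\begin{equation}\label{eq:well}
c_1\zeta^2(w-1)^2\le f(\zeta w)-f(\zeta)\le\zeta^2(w-1)^2,\qquad F(\zeta w)\le3\zeta^2\max\{1,w^2\}.
\end{equation}
The last bound uses $J(z)\le z\log(z/z_0)$.

We have $k>\sigma/2$ and $f'(k)=2k-s>0$, whereas $f'<0$ on $[\sigma/2,\zeta)$. So $k>\zeta$. Then $2\zeta=\sigma\log(\zeta/z_0)\le s$, which gives $k\ge(1+\epsilon)\zeta$. Take $z_1=\lceil w_0\zeta\rceil$. It is at least $\sigma/2$, so it lies in $R_\epsilon$. By \eqref{eq:well},
\[
f(z_1)-f(\zeta)\ge c_2\zeta^2,\qquad f(k)-f(\zeta)\ge c_2k^2
\]
for some $c_2=c_2(\epsilon)>0$. On $[\zeta,(1+c)\zeta]$ we have $f-f(\zeta)\le c^2\zeta^2$. Choose $c$ small, and apply Theorem \ref{thm:curve} with an accuracy parameter much smaller than $c_2$. \qed

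\subsection{Proof of Proposition \ref{prop:strict} and Corollaries \ref{c:aon}, \ref{c:mcmc}.}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Let $S$ be the first maximizer with overlap $z$ in the planted graph, and let $v\in P\setminus S$. Then $S$ is also the first maximizer among the sets avoiding $v$, and that maximizer is independent of the signs at $v$. A union bound shows that w.h.p.\ $h_v(S\setminus P)\ge-3\sqrt{K\log n}$ for all such $z,v$. Also w.h.p.\ $h_u(P)\le3\sqrt{K\log n}$ for all $u\notin P$.

Exchanging $u\in S\setminus P$ for $v$ increases the sum of the planted signs by at least $z-3\sqrt{K\log n}-1-h_u(S)$. Let $i=K-z$. If $i\ge K/10$, then \eqref{eq:lip} shows that some $u\in S\setminus P$ has $h_u(S)\le6K\sqrt{L/i}\le20s$. Otherwise $z>0.9K$, and every such $u$ has $h_u(S)\le h_u(P)+2i\le K/4$. In both cases the increase is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:aon}]
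Fix a small $\delta>0$. By Theorem \ref{thm:curve}, w.h.p.\ and uniformly in $z\ge\delta k$,
\[
4(\Psi_K(z)-\Psi_K)=z(z-s)+o(k^2+ks).
\]
For $z<\delta k$, planting adds at most $\delta^2k^2$ edges. If $k\ge(1+\epsilon)s$, it follows that every maximizer has $z=(1-o(1))k$. If $k\le(1-\epsilon)s$, the right side is negative for all $z\ge\delta k$, while the planted optimum is at least $\Psi_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mcmc}]
At every time, the law of the chain is at most $\pi/\pi(|S\cap P|<\zeta)$. By Theorem \ref{thm:phase}(b), the probability of overlap $\lceil\zeta\rceil$ at a given time is at most $e^{H-c\lambda\zeta^2}$. Since $\zeta^2\ge K/(4L)$ and $\lambda\ge CL^2$, this is at most $e^{-c\lambda\zeta^2/2}$. The chain cannot skip this overlap, so a union bound over time completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M.~Aizenman and P.~Contucci. On the stability of the quenched state in mean-field spin-glass models. \emph{J. Stat. Phys.} 92, 1998.
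\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov. Finding a large hidden clique in a random graph. \emph{Random Structures Algorithms} 13, 1998.
\bibitem{AS} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{BBSV} P.~Balister, B.~Bollob\'as, J.~Sahasrabudhe and A.~Veremyev. Dense subgraphs in random graphs. \emph{Discrete Appl. Math.} 260, 2019.
\bibitem{BWZ} G.~Ben Arous, A.~S.~Wein and I.~Zadik. Free energy wells and overlap gap property in sparse PCA. \emph{COLT}, 2020.
\bibitem{CMZ} Z.~Chen, E.~Mossel and I.~Zadik. Almost-linear planted cliques elude the Metropolis process. arXiv:2204.01911.
\bibitem{CSZ} Z.~Chen, C.~Sheehan and I.~Zadik. On the low-temperature MCMC threshold: the cases of sparse tensor PCA, sparse regression, and a geometric rule. arXiv:2408.00746.
\bibitem{D} B.~Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24, 1981.
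\bibitem{DM} Y.~Deshpande and A.~Montanari. Finding hidden cliques of size $\sqrt{N/e}$ in nearly linear time. \emph{Found. Comput. Math.} 15, 2015.
\bibitem{EG} H.~El Cheairi and D.~Gamarnik. Densest subgraphs of a dense Erd\H{o}s--R\'enyi graph. Asymptotics, landscape and universality. arXiv:2212.03925.
\bibitem{EKPZ} V.~Erba, F.~Krzakala, R.~P\'erez and L.~Zdeborov\'a. Statistical mechanics of the maximum-average submatrix problem. arXiv:2303.05237.
\bibitem{GJS} D.~Gamarnik, A.~Jagannath and S.~Sen. The overlap gap property in principal submatrix recovery. \emph{Probab. Theory Related Fields} 181, 2021.
\bibitem{GL} D.~Gamarnik and Q.~Li. Finding a large submatrix of a Gaussian random matrix. \emph{Ann. Statist.} 46, 2018.
\bibitem{GZ} D.~Gamarnik and I.~Zadik. The landscape of the planted clique problem: dense subgraphs and the overlap gap property. \emph{Ann. Appl. Probab.} 34, 2024. arXiv:1904.07174.
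\bibitem{GJX} R.~Gheissari, A.~Jagannath and Y.~Xu. Finding planted cliques using gradient descent. arXiv:2311.07540.
\bibitem{GG} S.~Ghirlanda and F.~Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A} 31, 1998.
\bibitem{H} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{J} M.~Jerrum. Large cliques elude the Metropolis process. \emph{Random Structures Algorithms} 3, 1992.
\bibitem{MW} B.~D.~McKay and N.~C.~Wormald. Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$. \emph{Combinatorica} 11, 1991.
\bibitem{MPV} M.~M\'ezard, G.~Parisi and M.~A.~Virasoro. \emph{Spin Glass Theory and Beyond}. World Scientific, 1987.
\bibitem{T} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
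\end{thebibliography}

\end{document}
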